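\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Imperfect bonding interfaces: a short proof]{A short proof of the optimal gradient estimates for imperfectly bonded inclusions of finite conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the electric field between two nearly touching inclusions of finite conductivity with resistive interfaces. Dong, Yang, and Zhu showed that, for odd solutions, the field is bounded when the bonding parameter is below a threshold, and that the optimal blow-up rate is logarithmic at the threshold and a power above it. We give a short proof of their upper and lower bounds, including the upper bounds without symmetry. The potential is compared with explicit barriers in the gap, and its gradient is recovered from a Poisson equation for its vertical integral. The only results quoted are classical estimates for the Laplacian.
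\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
How large can the electric field be between two inclusions at a small distance $\varepsilon$? With perfect bonding, it is bounded independently of $\varepsilon$ if the conductivities are positive and finite \cite{LV}. It can blow up for perfect conductors \cite{AKL,BLY} and for insulators \cite{AKL,DLY}. See \cite{DY} for a survey.

On an imperfect interface of low-conductivity type, the potential jumps by $\gamma$ times the flux, where $\gamma>0$ is the bonding parameter. For perfect conductors with such interfaces, Fukushima, Ji, Kang, and Li \cite{FJKL} found a configuration of disks in which blow-up is suppressed. Dong, Yang, and Zhu \cite{DYZ1} showed that blow-up returns when $\gamma$ exceeds a threshold, and Dong, Li, and Zhao \cite{DLZ} analyzed the limit $\gamma\to0$. Finite conductivities were treated by Dong, Yang, and Zhu in \cite{DYZ2}, where a logarithmic blow-up was discovered at the threshold. The purpose of this paper is to prove the four main results of \cite{DYZ2} by more elementary means.

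\subsection{Problem setup and notation}
Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded Lipschitz domain. Let $\cD_1,\cD_2\Subset\Omega$ be $C^{2,\sigma}$ domains at distance $\varepsilon$, where $0<\sigma<1$, and put $\widetilde\Omega=\Omega\setminus\overline{\cD_1\cup\cD_2}$. Given $\gamma>0$, $k_1,k_2\ge k_0>0$, and a bounded $\varphi\in H^{1/2}(\partial\Omega)$, let $u$ be the piecewise $H^1$ solution of
\begin{equation}\label{robin}
\begin{cases}
\Delta u=0&\text{in }\widetilde\Omega\cup\cD_1\cup\cD_2,\\
\partial_\nu u_+=k_i\partial_\nu u_-=-\gamma^{-1}(u_+-u_-)&\text{on }\partial\cD_i,\quad i=1,2,\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $u_+$ and $u_-$ are the restrictions of $u$ to $\widetilde\Omega$ and to the inclusions, and $\nu$ points into $\cD_i$.

Write $x=(x',x_n)$, and let $B_r$ denote a ball in $\bR^{n-1}$. We assume that $0<\varepsilon<R_0/4$ and that the facing parts $\Gamma_i\subset\partial\cD_i$ are the graphs over $B_{R_0}$ of
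\[
T_1=\varepsilon/2+h_1,\qquad T_2=-\varepsilon/2+h_2,
\]
where $h_i\in C^{2,\sigma}$, $h_i(0)=0$, $\nabla h_i(0)=0$, and, for some $c_1,\mu>0$,
\begin{equation}\label{geometry}
c_1|x'|^2\le h_1-h_2=\mu|x'|^2+O(|x'|^{2+\sigma}).
\end{equation}
We set
\[
\Omega_r=\{|x'|<r,\ T_2<x_n<T_1\},\qquad \rho=(\varepsilon+|x'|^2)^{1/2},\qquad \kappa=\frac1{k_1}+\frac1{k_2}.
\]
For $\ell\in\{0,1\}$, let $\alpha_\ell$ be the positive root of
\begin{equation}\label{alpha}
s^2+(n-1)s=\ell(n-2)+\frac2{\mu\gamma},
\end{equation}
and write $\alpha=\alpha_1$. Both roots decrease with $\gamma$. We have $\alpha=1$ at $\gamma=1/\mu$ and $\alpha_0=1$ at $\gamma=2/(n\mu)$.

Unless stated otherwise, positive constants $C,c$ depend only on $n$, $\gamma$, $k_0$, and the fixed geometry. The latter consists of $\mu$, $\sigma$, $R_0$, $\|h_i\|_{C^{2,\sigma}}$ and, as in \cite[Lemma 2.3 and Theorem 3.1]{DYZ2}, of $c_1$ and the shapes of the inclusions. No constant depends on $\varepsilon$.

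\subsection{Main results}
The first two theorems are Theorems 1.1 and 1.2 of \cite{DYZ2}. We obtain the second in a pointwise form.

\begin{theorem}\label{thm:upper}
Suppose that, for some $j\le n-1$, the gap $\Omega_{R_0}$ is symmetric in $x_j$ and $u$ is odd in $x_j$. Then, in $\Omega_{R_0/2}$,
\begin{equation}\label{upper}
|\nabla u|\le C\|\varphi\|_{L^\infty(\partial\Omega)}
\begin{cases}
1&\text{if }0<\gamma<1/\mu,\\
1+\kappa\,|\log(\varepsilon+|x'|^2)|&\text{if }\gamma=1/\mu,\\
(\varepsilon+|x'|^2)^{(\alpha-1)/2}&\text{if }\gamma>1/\mu.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<1/(4\mu)$, $\Omega=\{|x|<5/\mu\}$, and $\varphi=x_1$. Let $\cD_1,\cD_2$ be the balls of radius $1/\mu$ with centers $(0,\pm(1/\mu+\varepsilon/2))$. Then
\[
\partial_1u(0)\ge\frac1C
\begin{cases}
|\log\varepsilon|&\text{if }\gamma=1/\mu,\\
\varepsilon^{(\alpha-1)/2}&\text{if }\gamma>1/\mu,
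\end{cases}
\]
where $C$ depends only on $n,\mu,k_1,k_2$. In particular, $\|\nabla u\|_{L^\infty(\Omega_{c\sqrt\varepsilon})}$ obeys the same lower bounds, however small $c>0$ is.
\end{theorem}

The same argument gives Theorems 1.4 and 1.5 of \cite{DYZ2}, in which no symmetry is assumed.

\begin{theorem}\label{thm:general}
If $n=2$, then \eqref{upper} holds for every solution of \eqref{robin}. If $n\ge3$, then every solution satisfies, in $\Omega_{R_0/2}$,
\[
|\nabla u|\le C\|\varphi\|_{L^\infty(\partial\Omega)}
\begin{cases}
1&\text{if }0<\gamma\le2/(n\mu),\\
(\varepsilon+|x'|^2)^{(\alpha_0-1)/2}&\text{if }\gamma>2/(n\mu).
\end{cases}
\]
\end{theorem}

We do not track the dependence of the upper bounds on $\gamma$ (see \cite[Remark 1.3]{DYZ2}), and we do not treat the extension to variable $\gamma$ sketched in \cite[Section 8]{DYZ2}.

\subsection{Novelty, main difficulties, and organization}
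There are two difficulties. The first is that the gap has height about $\rho^2$, so classical estimates lose a factor $\rho^{-2}$ in passing from $u$ to $\nabla u$, while only $\rho^{-1}$ is affordable. In \cite{DYZ2} this is overcome by a normal-preserving flattening, an exponential substitution, repeated reflection, and Schauder theory for laminates. We instead apply the gradient estimate for Poisson's equation to the vertical integral of $u$ (Proposition \ref{prop:gradient}).

The second difficulty is to find the exact size of $u$. In \cite{DYZ2}, the solution is averaged to obtain a degenerate equation in $x'$ whose error terms involve $\nabla u$. This leads to spherical harmonics, a dyadic iteration, a bootstrap on the exponent, and an ODE analysis for the lower bounds. We go in the opposite direction and lift explicit functions of $x'$ to barriers in the gap (Lemma \ref{lem:lift}). The errors are then explicit, so none of those steps is needed, and one lemma serves for both the upper and the lower bounds.

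Several ingredients come from earlier work. The reduced operator $\cL$ below and the use of the maximum principle for $\partial_nu$ appear in \cite{DYZ1,DYZ2}; see also \cite{DLY}. From \cite{DYZ2} we also take the energy proof of the maximum principle, the supersolution $\rho^{\alpha_0}$ of $\cL$, the subtraction of affine functions, the use of a preliminary H\"older bound to regularize $u_-$, and the piecewise linear subsolution of Section \ref{sec:optimality}. We prove all that we use of these. The lifting is a form of Evans's perturbed test function method \cite{Evans}, which Birindelli, Briani, and Ishii \cite{BBI} applied to thin domains. For the insulated problem, maximum principle approaches appear in Weinkove \cite{W} and in the preprints of Ma \cite{Ma} and Chen \cite{Chen}; the last two use barriers for individual spherical harmonic modes.

Section \ref{sec:prelim} collects the classical estimates and their direct consequences. Sections \ref{sec:gradient} and \ref{sec:lift} address the two difficulties. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:optimality}.

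\section{Preliminaries}\label{sec:prelim}

The dilation $x\mapsto\mu x$ replaces $(\mu,\varepsilon,\gamma)$ by $(1,\mu\varepsilon,\mu\gamma)$ and affects only the constants in the theorems. We therefore take $\mu=1$, and put
\[
\lambda=1/\gamma,\qquad R=R_0/2,\qquad \delta=T_1-T_2,\qquad J_i=(1+|\nabla T_i|^2)^{1/2}.
\]
In $B_{2R}$ we have
\begin{equation}\label{sizes}
\delta\ge c\rho^2,\qquad |T_i|+\rho|\nabla T_i|+|J_i-1|\le C\rho^2,\qquad |\nabla\rho|\le1,\qquad\rho\le C.
\end{equation}
Let $u_i(x')$ and $g_i(x')$ be the traces of $u_+$ and $u_-$ on $\Gamma_i$. In the gap we write $u$ for $u_+$. With $\cB=\partial_\nu+\lambda$, we have
\begin{equation}\label{bc}
\cB u=\lambda g_i,\qquad \partial_\nu=\pm J_i^{-1}(\partial_n-\nabla T_i\cdot\nabla_{x'})\qquad\text{on }\Gamma_i.
\end{equation}
In such formulas the upper sign goes with $i=1$.

For piecewise $H^1$ functions, let $[w]=w_+-w_-$ and
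\[
\cE(w,\zeta)=\int_{\widetilde\Omega}\nabla w\cdot\nabla\zeta+\sum_i\Big(k_i\int_{\cD_i}\nabla w\cdot\nabla\zeta+\lambda\int_{\partial\cD_i}[w][\zeta]\Big).
\]
The weak form of \eqref{robin} is $\cE(u,\zeta)=0$ for all $\zeta$ vanishing on $\partial\Omega$.

\begin{lemma}\label{lem:max}
Let $w$ be piecewise $H^1$ with $w\le0$ on $\partial\Omega$, and let $\zeta=\max\{w,0\}$. If $\cE(w,\zeta)\le0$, then $\zeta=0$. The same is true for $\zeta=\max\{w,0\}\chi_{\{x_1>0\}}$ if $w$ vanishes on $\{x_1=0\}$.
\end{lemma}

\begin{proof}
Since $[\zeta]^2\le[w][\zeta]$, we have $\cE(\zeta,\zeta)\le\cE(w,\zeta)\le0$. So $\zeta$ has zero gradient and no jumps, and it vanishes on $\partial\Omega$.
\end{proof}

Until Section \ref{sec:optimality} we normalize $\|\varphi\|_{L^\infty}=1$. Taking $w=\pm u-1$ gives $|u|\le1$.

We quote three classical estimates. Let $h\in C^{1,1}$ and $U_t=\{|x'|<t,\ 0<x_n-h(x')<t\}$. If $w\in H^1(U_2)$ is harmonic with weak Neumann data $\psi$ on the graph of $h$, then for $0<\beta<1$,
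\begin{align}
\|w\|_{C^{\beta}(U_1)}&\le C(\|w\|_{L^2(U_2)}+\|\psi\|_{L^\infty}),\label{N0}\\
\|w\|_{C^{1,\beta}(U_1)}&\le C(\|w\|_{L^2(U_2)}+\|\psi\|_{C^\beta}),\label{N1}
\end{align}
where $C$ depends only on $n$, $\beta$, and a bound for $\|\nabla h\|_{C^{0,1}}$; see \cite[Chapter 5]{Lbook} and \cite{L87}. If $W\in C^1(B_t(x'))$ has a bounded distributional Laplacian, then
\begin{equation}\label{poisson}
|\nabla W(x')|\le C(n)\big(t^{-1}\|W\|_{L^\infty(B_t(x'))}+t\|\Delta W\|_{L^\infty(B_t(x'))}\big).
\end{equation}
This is \cite[Theorem 3.9]{GT}, after mollification.

From now on, fix $\beta=\frac12\min\{\alpha_0,\sigma\}$.

\begin{lemma}\label{lem:classical}
The function $u$ is $C^1$ up to $\Gamma_1\cup\Gamma_2$ in $\Omega_{3R/2}$, and
\begin{gather}
[g_i]_{C^\beta(B_{7R/4})}\le C,\qquad
\|\nabla g_i\|_{C^\beta(B_R)}\le \frac C{k_i}\big(1+[u_i]_{C^\beta(B_{3R/2})}\big),\label{inside}\\
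|\nabla u(x)|\le C\Big(1+\rho^{-2}\osc_{N(x)}u\Big)\le C\rho^{-2}\qquad\text{for }x\in\Omega_{3R/2},\label{crude}
\end{gather}
where $N(x)=\{y\in\Omega_{2R}:|y'-x'|<\rho(x')^2\}$.
\end{lemma}

\begin{proof}
Let $m_i$ be the mean of $u_-$ over $\cD_i$. Testing with $(u_--m_i)\chi_{\cD_i}$ and using the trace and Poincar\'e inequalities, we get
\[
k_i\|\nabla u_-\|_{L^2(\cD_i)}^2\le2\lambda\int_{\partial\cD_i}|u_--m_i|\le C\|\nabla u_-\|_{L^2(\cD_i)}.
\]
Hence $\|u_--m_i\|_{L^2(\cD_i)}\le C/k_i$. The Neumann data of $u_--m_i$ on $\Gamma_i$ are $\lambda(g_i-u_i)/k_i$. So \eqref{N0} and \eqref{N1}, applied at a fixed scale inside $\cD_i$, give \eqref{inside}.

For \eqref{crude}, let $d=c\rho(x')^2$. If $c$ is small, the sets $\{|y'-x'|<4d,\ 0<\pm(T_i(y')-y_n)<4d\}$ lie in $N(x)\cap\Omega_{7R/4}$. If $x$ is at vertical distance at least $d$ from both graphs, use the interior gradient estimate for harmonic functions. Otherwise, consider $\tilde u(y)=(u(x+dy)-u(x))/d$ on the rescaled set adjoining the nearer graph. Its Neumann data are $\psi(y)=\lambda(g_i-u)(x+dy)$, so $|\psi|\le C$, and \eqref{N0} gives $[\tilde u]_{C^\beta}\le C/d$ on the set of half the size. There $[\psi]_{C^\beta}\le C+Cd[\tilde u]_{C^\beta}\le C$. Now \eqref{N1} yields \eqref{crude} and the $C^1$ regularity.
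\end{proof}

\section{A gradient estimate in the narrow region}\label{sec:gradient}

\begin{proposition}\label{prop:gradient}
Let $\omega=\rho^{s-1}(1+K|\log\rho|)$, where $0<s\le1$ and $0\le K\le2/k_0$. Suppose that, for some $a\in\bR$,
\begin{equation}\label{size-hyp}
|u-a|+|g_1+g_2-2a|\le C_0\,\rho\,\omega\qquad\text{in }\Omega_R.
\end{equation}
Then $|\nabla u|\le C\omega$ in $\Omega_R$, where $C$ also depends on $s$ and $C_0$.
\end{proposition}

\begin{proof}
We have $\omega\ge c$ and $\rho\omega\le C\rho^{s/2}$. Both $\rho$ and $\omega$ vary by at most a constant factor on $B_{\rho(x')/2}(x')$. Let $M=\sup_{\Omega_R}|\nabla u|/\omega$, which is finite by \eqref{crude}. Let $0<\theta\le\min\{1/2,R/4\}$; the constants below do not depend on $\theta$.

\textbf{Step 1:} The vertical derivative.
We have $\rho|\nabla u|\le C/\theta$ where $\rho\ge\theta$, by \eqref{crude}, and $\rho|\nabla u|\le C\theta^{s/2}M$ where $\rho\le\theta$. On $\Gamma_i$, \eqref{bc} gives $|\partial_nu|\le C+C\rho|\nabla u|$. On $\{|x'|=R\}$, \eqref{crude} gives $|\partial_nu|\le C$. Since $\partial_nu$ is harmonic,
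\begin{equation}\label{vertical}
|\partial_nu|\le C(\theta^{-1}+\theta^{s/2}M)\qquad\text{in }\Omega_R.
\end{equation}

\textbf{Step 2:} The vertical integral.
Let $W(x')=\int_{T_2}^{T_1}(u-a)\,dx_n$. Then
\[
\nabla W=\int_{T_2}^{T_1}\nabla_{x'}u\,dx_n+(u_1-a)\nabla T_1-(u_2-a)\nabla T_2.
\]
Testing $\Delta u=0$ in $\Omega_R$ with functions of $x'$ shows that the first term has divergence $\lambda\sum_iJ_i(u_i-g_i)$. Thus, in the sense of distributions,
\[
\Delta W=\lambda\sum_iJ_i(u_i-g_i)+\sum_i\pm\big(\nabla u_i\cdot\nabla T_i+(u_i-a)\Delta T_i\big).
\]
By \eqref{sizes} and \eqref{size-hyp}, we have $|W|\le C\rho^3\omega$ and $|\Delta W|\le C(1+M)\rho\omega$ in $B_R$. At points where $\rho\le R/2$, estimate \eqref{poisson} with $t=\theta\rho$ gives $|\nabla W|\le C(\theta^{-1}+\theta M)\rho^2\omega$. At these points the vertical average $\bar u=a+W/\delta$ therefore satisfies
\begin{equation}\label{horizontal}
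|\nabla\bar u|\le\frac{|\nabla W|}{\delta}+\frac{|W||\nabla\delta|}{\delta^2}\le C(\theta^{-1}+\theta M)\,\omega.
\end{equation}

\textbf{Step 3:} Absorption.
Suppose $\rho(x')\le\theta$. Since $|u-\bar u|\le\delta\sup|\partial_nu|$, estimates \eqref{vertical} and \eqref{horizontal} imply
\[
\osc_{N(x)}u\le C\rho^2(\theta^{-1}+\theta^{s/2}M)\,\omega.
\]
Insert this in \eqref{crude}. If instead $\rho(x')\ge\theta$, then $|\nabla u(x)|\le C\theta^{-2}$. Altogether $M\le C\theta^{-2}+C\theta^{s/2}M$, and we choose $\theta$ with $C\theta^{s/2}\le1/2$.
\end{proof}

\section{A lifting argument}\label{sec:lift}

Fix $\ell\in\{0,1\}$. If $\ell=1$, we assume that $h_1,h_2$ are even in $x_1$, and we call a function \emph{admissible} if it is odd in $x_1$. If $\ell=0$, every function is admissible. We work where $\rho\le\min\{1,R\}$, and set
\[
Y=(x_1/\rho)^\ell,\qquad G_r=\{x\in\Omega_R:\rho<r,\ Y>0\}.
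\]
For a function of $x'$, the notation $E=O_j(\rho^m)$ means $|\nabla^kE|\le C\rho^{m-k}$ for $0\le k\le j$. Then
\begin{equation}\label{odd}
E\text{ admissible and }E=O_1(\rho^m)\quad\Longrightarrow\quad|E|\le C|Y|\rho^m.
\end{equation}
This is clear if $|Y|\ge1/2$. Otherwise, integrate $\partial_1E$ along the segment from $\{x_1=0\}$ to $x'$, on which $\rho$ is comparable to $\rho(x')$.

We use the following comparison principle for admissible $w\in C^2(G_r)\cap C^1(\overline{G_r})$, the boundary conditions being imposed on $\partial G_r$:
\begin{equation}\label{comparison}
\Delta w\ge0,\quad \cB w\le0\text{ on }\Gamma_1\cup\Gamma_2,\quad w\le0\text{ on }\{\rho=r\}
\quad\Longrightarrow\quad w\le0.
\end{equation}
Indeed, a positive maximum would be attained at a point of some $\Gamma_i$ with $\rho<r$ and $Y>0$. There $\partial_\nu w\ge0$, so $\cB w>0$.

The next lemma converts $\cB$ into the operator
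\[
\cL\phi=\lambda\phi-\tfrac12\dv(\rho^2\nabla\phi),
\]
which acts on functions of $x'$.

\begin{lemma}\label{lem:lift}
Let $m\in\bR$, and let $\phi=O_5(\rho^m)$ be smooth and admissible. There is a smooth admissible function $\Phi(x)$ such that, for all $r\le c$,
\begin{gather*}
\Delta\Phi\le0\quad\text{and}\quad|\Phi-\phi|\le CY\rho^{m+2}\quad\text{in }G_r,\\
|\cB\Phi-\cL\phi|\le CY\rho^{m+\sigma}\quad\text{on }\Gamma_i\cap\partial G_r.
\end{gather*}
The constants depend only on $n$, the geometry, the constant in $\phi=O_5(\rho^m)$, and upper bounds for $|m|$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $P$ be the quadratic Taylor polynomial of $(h_1+h_2)/2$ at $0$. By \eqref{geometry} and $h_i\in C^{2,\sigma}$,
\begin{equation}\label{taylor}
T_i=P\pm\tfrac12\rho^2+O_2(\rho^{2+\sigma}).
\end{equation}
Define
\[
\Phi=\phi+x_nA_1-\tfrac12x_n^2A_2,\qquad A_1=\dv(P\nabla\phi),\qquad A_2=\Delta\phi+Y\rho^{m-1}.
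\]
The functions $A_1=O_3(\rho^m)$ and $A_2=O_3(\rho^{m-2})$ are admissible, and $|x_n|\le C\rho^2$ in the gap. So \eqref{odd} gives the bound on $\Phi-\phi$ and, for small $r$,
\[
\Delta\Phi=-Y\rho^{m-1}+x_n\Delta A_1-\tfrac12x_n^2\Delta A_2\le-Y\rho^{m-1}(1-C\rho)\le0.
\]
On $\Gamma_i$, by \eqref{bc} and \eqref{taylor},
\begin{align*}
\pm J_i\partial_\nu\Phi&=A_1-T_iA_2-\nabla T_i\cdot\big(\nabla\phi+T_i\nabla A_1-\tfrac12T_i^2\nabla A_2\big)\\
&=\dv\big((P-T_i)\nabla\phi\big)+O_1(\rho^{m+1})\\
&=\mp\tfrac12\dv(\rho^2\nabla\phi)+O_1(\rho^{m+\sigma}).
\end{align*}
Also $J_i^{-1}=1+O_1(\rho^2)$ and $\Phi=\phi+O_1(\rho^{m+2})$ on $\Gamma_i$. Hence $\cB\Phi-\cL\phi=O_1(\rho^{m+\sigma})$. This function of $x'$ is admissible, and \eqref{odd} finishes the proof.
\end{proof}

We now compute $\cL$ on explicit functions. Put $z=\sqrt\varepsilon/\rho\in(0,1]$ and $D=\rho\,d/d\rho$. From $\nabla\rho=x'/\rho$ and $|x'|^2=(1-z^2)\rho^2$, we get
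\begin{equation}\label{radial}
2\cL\big(x_1^\ell f(\rho)\big)=x_1^\ell\big(2(\lambda-\ell)f-(n-1+2\ell)Df-(1-z^2)D^2f\big).
\end{equation}
Write $\phi_s=Y\rho^s=x_1^\ell\rho^{s-\ell}$ and $q=\alpha_\ell$. By \eqref{radial} and \eqref{alpha},
\begin{equation}\label{power}
2\cL\phi_s=\big((q-s)(q+s+n-1)+(s-\ell)^2z^2\big)\phi_s.
\end{equation}
Let $Y\ge0$ and $t>q$. Since $\rho\le1$, we have $\phi_q\ge\phi_t$, and therefore
\begin{equation}\label{difference}
2\cL(\phi_q-\phi_t)\ge(t-q)\big(t+q+n-1-(t+q-2\ell)z^2\big)\phi_t\ge(t-q)\phi_t.
\end{equation}
Differentiating \eqref{power} in $s$ at $s=q$ gives
\begin{equation}\label{log}
2\cL(\phi_q|\log\rho|)=\big(2q+n-1-2(q-\ell)z^2+(q-\ell)^2z^2|\log\rho|\big)\phi_q\ge\phi_q.
\end{equation}

\begin{proposition}\label{prop:size}
Let $t>0$, $t\ne\alpha_\ell$, and $0\le K\le2/k_0$. Let $w\in C^1(\overline{\Omega_R})$ be harmonic and admissible, with
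\[
|w|+\rho^2|\nabla w|\le C_0\ \text{ in }\Omega_R,\qquad |\cB w|\le C_0|Y|(K\rho^{\alpha_\ell}+\rho^t)\ \text{ on }\Gamma_i\cap\partial\Omega_R,\quad i=1,2.
\]
Then, in $\Omega_R$ and with $C$ also depending on $t$ and $C_0$,
\[
|w|\le C\begin{cases}\rho^t&\text{if }t<\alpha_\ell,\\ \rho^{\alpha_\ell}(1+K|\log\rho|)&\text{if }t>\alpha_\ell.\end{cases}
\]
\end{proposition}

\begin{proof}
If $t<q$, take $\phi=\phi_t$ and $m=t$. If $t>q$, we may decrease $t$ so that $t\le q+\sigma/3$, and we take
\[
\phi=2\phi_q-\phi_t+K\phi_q|\log\rho|,\qquad m=q-\sigma/3.
\]
In both cases $\phi=O_5(\rho^m)$ and $m+\sigma>t$. Where $Y\ge0$, \eqref{power}--\eqref{log} give
\[
\phi\ge Y\rho^t,\qquad\cL\phi\ge cY(K\rho^q+\rho^t).
\]
Thus, for a small fixed $r$, the function $\Phi$ of Lemma \ref{lem:lift} satisfies $\phi/2\le\Phi\le2\phi$ in $G_r$ and $\cB\Phi\ge\frac12\cL\phi\ge c|\cB w|$ on $\Gamma_i\cap\partial G_r$.

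For $0\le\tau\le1$, the function $w(x',T_2+\tau\delta)$ is admissible and $O_1(\rho^{-1})$. By \eqref{odd}, $|w|\le CY\le C\Phi$ on $\partial G_r\cap\{\rho=r\}$. Applying \eqref{comparison} to $\pm w-C\Phi$, we get $|w|\le C\phi$ in $G_r$. By admissibility, this proves the claim where $\rho<r$. Where $\rho\ge r$ it follows from $|w|\le C_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:general}}\label{sec:upper}

Set
\[
w=u-a-bx_n,\qquad a=\tfrac12\big(g_1(0)+g_2(0)\big),\qquad b=\tfrac\lambda2\big(g_1(0)-g_2(0)\big).
\]
Then $w$ is harmonic, $|u-a-w|\le C\rho^2$, and $|w|+\rho^2|\nabla w|\le C$ by \eqref{crude}. By \eqref{sizes} and \eqref{bc},
\begin{equation}\label{Bw}
\cB w=\lambda\big(g_i-g_i(0)\big)+O(\rho^2)\qquad\text{on }\Gamma_i.
\end{equation}

\textbf{Step 1:} Regularity of the interior traces.
By \eqref{inside}, $|\cB w|+|g_1+g_2-2a|\le C\rho^\beta$. Proposition \ref{prop:size} with $\ell=0$, $t=\beta<\alpha_0$, and $K=0$ gives $|u-a|\le C\rho^\beta$. Proposition \ref{prop:gradient} then gives $|\nabla u|\le C\rho^{\beta-1}$ in $\Omega_R$, and \eqref{crude} extends this to $\Omega_{3R/2}$. In particular $|\nabla u_i|\le C|x'|^{\beta-1}$. The integral of $|x'|^{\beta-1}$ over any segment of length $L$ is at most $CL^\beta$, so $[u_i]_{C^\beta(B_{3R/2})}\le C$. By \eqref{inside},
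\begin{equation}\label{glip}
\|\nabla g_i\|_{C^\beta(B_R)}\le C\kappa,\qquad\text{and hence}\qquad|g_1+g_2-2a|\le C\rho.
\end{equation}

\textbf{Step 2:} The three regimes.
For Theorem \ref{thm:general}, take $\ell=0$. For Theorem \ref{thm:upper}, relabel the coordinates so that $j=1$ and take $\ell=1$. In the latter case $g_i=u+\gamma\partial_\nu u$ is odd in $x_1$, so $a=b=0$ and $|\cB w|=\lambda|g_i|\le C\kappa|x_1|$. Together with \eqref{Bw} and \eqref{glip}, this shows that in both cases
\[
|\cB w|\le C|Y|(\kappa\rho+\rho^2).
\]
Apply Proposition \ref{prop:size} with $(t,K)=(1,0)$ if $\alpha_\ell\ne1$, and with $(t,K)=(2,\kappa)$ if $\alpha_\ell=1$. We obtain
\[
|u-a|\le C\rho\,\omega,\qquad\omega=
\begin{cases}
1&\text{if }\alpha_\ell>1,\\
1+\kappa|\log\rho|&\text{if }\alpha_\ell=1,\\
\rho^{\alpha_\ell-1}&\text{if }\alpha_\ell<1.
\end{cases}
\]
By \eqref{glip} and Proposition \ref{prop:gradient}, $|\nabla u|\le C\omega$ in $\Omega_R$. This proves Theorem \ref{thm:upper}. Since $\alpha_0=\alpha$ for $n=2$, it also proves Theorem \ref{thm:general}, except when $n\ge3$ and $\alpha_0=1$.

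\textbf{Step 3:} Removing the logarithm when $n\ge3$ and $\alpha_0=1$.
Here $\lambda=n/2\ne1$. Consider the harmonic polynomial $H=(\xi+x_n\eta)\cdot x'$ with the bounded coefficients
\[
\xi=\frac{\lambda}{2(\lambda-1)}\nabla(g_1+g_2)(0),\qquad\eta=(\nabla^2P)\xi+\frac\lambda2\nabla(g_1-g_2)(0).
\]
By \eqref{bc} and \eqref{taylor}, on $\Gamma_i$,
\[
\cB H=\big((\lambda-1)\xi\pm(\eta-(\nabla^2P)\xi)\big)\cdot x'+O(\rho^{1+\sigma})=\lambda\nabla g_i(0)\cdot x'+O(\rho^{1+\sigma}).
\]
So $|\cB(w-H)|\le C\rho^{1+\beta}$ by \eqref{Bw} and \eqref{glip}. Proposition \ref{prop:size}, applied to $w-H$ with $\ell=0$ and $(t,K)=(1+\beta,0)$, gives $|u-a|\le C\rho$. Proposition \ref{prop:gradient} gives $|\nabla u|\le C$. \qed

\section{Optimality}\label{sec:optimality}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Recall that $\mu=1$, so $\lambda\le1$. Solutions are unique by Lemma \ref{lem:max}, so $u$ is odd in $x_1$.

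\textbf{Step 1:} A linear lower bound.
Following \cite[Lemma 7.3]{DYZ2}, let $v=x_1$ in $\widetilde\Omega$ and $v=\tau_ix_1$ in $\cD_i$, where $\tau_i=(1+k_i\gamma)^{-1}$. We have $\partial_\nu x_1=-x_1$ on both spheres, and $\lambda(1-\tau_i)=k_i\tau_i<1$. For $\zeta$ vanishing on $\partial\Omega$, integration by parts gives
\[
\cE(v-u,\zeta)=\cE(v,\zeta)=\sum_i(k_i\tau_i-1)\int_{\partial\cD_i}x_1\zeta_+.
\]
This is nonpositive for $\zeta=\max\{v-u,0\}\chi_{\{x_1>0\}}$. By Lemma \ref{lem:max},
\begin{equation}\label{linear}
u_+\ge x_1\quad\text{and}\quad\cB u=\lambda g_i\ge\lambda\tau_ix_1\qquad\text{where }x_1\ge0.
\end{equation}

\textbf{Step 2:} Choice of the profile.
We use Section \ref{sec:lift} with $\ell=1$, $R_0=1/2$, and $\sigma=3/4$, and we work where $x_1\ge0$.

If $\gamma=1$, take $\phi=x_1|\log\rho|$ and $m=1/2$. By \eqref{log}, $\cL\phi=\frac{n+1}2x_1$.

If $\gamma>1$, let $p=\alpha-1\in(-1,0)$ and $f=(\sqrt\varepsilon+\rho)^p$. Then $Df=pf/(1+z)$ and $D^2f=p(p+z)f/(1+z)^2$, while $2(\lambda-1)=p(p+n+1)$ by \eqref{alpha}. So \eqref{radial} gives
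\[
2\cL(x_1f)=\frac{pz\,(n+2p+z)}{1+z}\,x_1f\le0.
\]
By \eqref{power}, $2\cL\phi_{\alpha+1/2}\le(-\frac34+\frac14)\phi_{\alpha+1/2}$. Take $\phi=x_1f+\phi_{\alpha+1/2}$ and $m=\alpha$. Then
\[
\phi\ge\tfrac12x_1\rho^{\alpha-1},\qquad\cL\phi\le-\tfrac14Y\rho^{\alpha+1/2}.
\]

\textbf{Step 3:} Comparison.
In both cases $\phi=O_5(\rho^m)$ with a constant depending only on $n$. Apply Lemma \ref{lem:lift} to $-\phi$, and let $\Psi$ be the negative of the resulting function. For a small $r=r(n)$, we have $\Delta\Psi\ge0$ and $\phi/2\le\Psi\le2\phi$ in $G_r$. On $\Gamma_i\cap\partial G_r$,
\[
\cB\Psi\le\cL\phi+CY\rho^{m+3/4}\le
\begin{cases}Cx_1&\text{if }\gamma=1,\\0&\text{if }\gamma>1.\end{cases}
\]
By \eqref{linear}, there is $C=C(n,k_1,k_2)$ such that $\cB\Psi\le C\cB u$ there and $\Psi\le Cu$ on $\partial G_r\cap\{\rho=r\}$. Now \eqref{comparison} yields
\[
Cu\ge\Psi\ge\phi/2\qquad\text{in }G_r.
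\]
If $\varepsilon<r^2$, evaluate at $(x_1,0,\dots,0)$, divide by $x_1$, and let $x_1\downarrow0$. Since $u(0)=0$ and $\rho\to\sqrt\varepsilon$, we obtain the stated bounds for $\partial_1u(0)$. If $\varepsilon\ge r^2$, they follow from $\partial_1u(0)\ge1$, which is a consequence of \eqref{linear}.
\end{proof}

\end{document}
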